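\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale={0.8,0.85}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Rk}{\mathsf{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\CVaR}{\mathsf{CVaR}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\EQ}{\textsf{$\exists\V$-EQUILIBRIUM}}
\newcommand{\WEE}{\textit{Weak-Equilibrium-for-Expectation}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A Dichotomy for the Complexity of Equilibria\\ under Risk-Modeling Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
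\maketitle

\begin{abstract}
Let each player in a finite game minimize a continuous \emph{valuation} $\V$ of the distribution of her cost. If $\V$ is quasiconvex, an equilibrium always exists. Mavronicolas and Monien proved that deciding existence is strongly $\NP$-hard for certain risk-averse valuations. We show that hardness begins exactly where quasiconvexity ends:
\begin{itemize}
\item \underline{Two strategies:} For \emph{every} $\V$ that is not quasiconvex, deciding existence is strongly $\NP$-hard for graphical games of bounded degree with two strategies per player. In particular, all finite games have an equilibrium if and only if $\V$ is quasiconvex.
\item \underline{Two and three players:} Let $\V$ be semistrictly quasiconcave (for example, concave) or strictly monotone. If $\V$ is not quasiconvex, deciding existence is strongly $\NP$-hard for two players and $\ER$-hard for three. For mean-variance, mean-standard deviation, Conditional Value-at-Risk and the Sharpe ratio, the three-player problem is $\ER$-complete.
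\end{itemize}
Each reduction uses a finite set of costs that depends only on $\V$. The hypothesis of the second result cannot be dropped: there is a risk-averse valuation that is not quasiconvex and under which every two-player game has an equilibrium.
\end{abstract}

\section{Introduction}

\subsection{Equilibria Beyond Expectation}

A profile of mixed strategies gives each player a \emph{lottery} over her costs. A player who cares about risk judges this lottery by a valuation $\V$ other than its expectation $\E$, such as $\E+\gamma\Var$ or $\E+\gamma\SD$. She may then refuse to randomize between two strategies that she likes equally, and Crawford~\cite{C90} showed that this can leave a game without an equilibrium. Fiat and Papadimitriou~\cite{FP10} raised the resulting decision problem, here called \EQ: does a given game have an equilibrium under $\V$?

The problem is trivial if $\V$ is \emph{quasiconvex}, that is, if a mixture of two lotteries is never worse than both. The fixed-point theorems of Debreu~\cite{D52} and Fan~\cite{F52} then give an equilibrium in every game. We ask whether the problem is hard for all other valuations.

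\subsection{Classes of Valuations}

Mavronicolas and Monien~\cite{MM16} consider \emph{$(\E+\Rk)$-valuations}, which exceed the expectation on every lottery that is not a sure cost. Their general theorem~\cite[Theorem 5.1]{MM16} gives strong $\NP$-hardness for two players under four conditions. One is the \WEE\ property: a best response mixes only strategies with equal expected costs. Two are numerical inequalities, and the last says that a particular $2\times2$ game has no equilibrium.

We work with arbitrary continuous valuations and with two subclasses. The \emph{semistrictly quasiconcave} valuations include all concave ones and, as we show, all those with the \WEE\ property. The \emph{monotone} valuations strictly respect first-order stochastic dominance. They include rank-dependent valuations with a strictly increasing weighting function, and they need not be concave or risk-averse.

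\subsection{Complexity Results}

\subsubsection{Two Strategies}

Let $C$ be any finite set of costs on which $\V$ is not quasiconvex. We show that \EQ\ is $\NP$-hard for graphical games of bounded degree with two strategies per player and costs in $C$ (Theorem~\ref{thm:strategies}). The only assumption on $\V$ is continuity; it need not even be computable.

\subsubsection{Two and Three Players}

Our main result is a dichotomy for semistrictly quasiconcave and for monotone valuations (Theorem~\ref{thm:players}). Either $\V$ is quasiconvex and every game has an equilibrium, or \EQ\ is strongly $\NP$-hard for two players and $\ER$-hard for three. Here $\ER\supseteq\NP$ is the class of problems reducible to the existential theory of the reals.

The proof has two parts. We first turn an arbitrary violation of quasiconvexity into a two-player game with no equilibrium. We then embed this game in a reduction that needs no numerical knowledge of $\V$ beyond finitely many constants. It follows that, of the four conditions in~\cite[Theorem 5.1]{MM16}, the first suffices (Corollary~\ref{cor:wee}). We also treat the Sharpe ratio, about which~\cite{MM16} asks, and sums of even moments of any order (Corollary~\ref{cor:concrete}).

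It is natural to expect the same dichotomy for all $(\E+\Rk)$-valuations. We disprove this in Theorem~\ref{thm:counter}.

\subsection{Significance and Related Work}

The closest work is~\cite{MM16} and its sequels. Mavronicolas and Monien treat two-player games under Conditional Value-at-Risk in~\cite{MM17}. In~\cite{MM18} they prove strong $\NP$-hardness for two players and $(\E+\Rk)$-valuations under milder assumptions. We have not had access to the full text of~\cite{MM18}, so we claim no priority for two-player $\NP$-hardness of particular quasiconcave $(\E+\Rk)$-valuations, or for that part of Corollary~\ref{cor:wee}. Georgiou, Mavronicolas and Monien~\cite{GMM20} construct games with two cost values and no equilibrium for a class of concave valuations. To our knowledge, the two dichotomies, the $\ER$-hardness and the counterexample are new. The two-strategy theorem of~\cite{MM16} concerns scheduling games, a narrower class than ours, and is not implied by Theorem~\ref{thm:strategies}. Models in which a player does not apply $\V$ to her own randomization, as in~\cite{C90,LMZ26}, have a different existence theory.

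We borrow several devices. Clause strategies and a fallback subgame come from Conitzer and Sandholm~\cite{CS08} and are also used in~\cite{MM16}. Forcing uniform play by hide-and-seek is standard~\cite{AKV05,DGP09}. Our coins are jointly controlled lotteries~\cite{AM95}, and Lemma~\ref{lem:array} uses an argument familiar from imitation games~\cite{MT10}. For expectation, three-player equilibria \emph{with side constraints} are known to give $\ER$-complete problems~\cite{GMVY18,SS17}. We reduce from a problem of Abrahamsen, Adamaszek and Miltzow~\cite{AAM18}.

\subsection{Paper Organization}

Sections~\ref{sec:framework} and~\ref{sec:equilibria} give definitions and basic facts. Section~\ref{sec:strategies} treats two strategies and Section~\ref{sec:players} treats two and three players. Section~\ref{sec:epilogue} lists what remains open.

\section{Games and Valuations}\label{sec:framework}

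\subsection{Games}

Fix an open interval $I\subseteq\mathbb{R}$. A \emph{cost} is a rational number in $I$. A \emph{lottery} is a finitely supported probability distribution on costs. We write $\delta_c$ for the point mass at $c$, and $\Delta(C)$ for the set of lotteries supported in a finite set $C$. Distances between lotteries are in total variation.

A \emph{game} has finitely many players, a finite set of strategies for each, and a cost for each player at each profile of strategies. Players randomize independently. A mixed profile $\mathbf p$ gives player $i$ a lottery $L_i(\mathbf p)$, which is affine in her mixed strategy $p_i$. A game is \emph{graphical of degree $K$} if each player's cost depends only on her own strategy and those of at most $K$ others. Costs are always given by explicit tables.

\subsection{Valuations}

\begin{definition}
A \emph{valuation} is a real function $\V$ on lotteries that is continuous on each $\Delta(C)$ and satisfies $\V(\delta_c)=c$. It is an \emph{$(\E+\Rk)$-valuation} if $\V(P)>\E(P)$ whenever $P$ is not a point mass.
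\end{definition}

A \emph{downward transfer} moves a positive amount of probability from a cost to a smaller one.

\begin{definition}
Let $P,Q$ range over lotteries and $M$ over the mixtures $(1-t)P+tQ$ with $0<t<1$. The valuation $\V$ is:
\begin{itemize}
\item \emph{quasiconvex} if $\V(M)\le\max\{\V(P),\V(Q)\}$;
\item \emph{semistrictly quasiconcave} if $\V(M)\ge\min\{\V(P),\V(Q)\}$, with strict inequality when $\V(P)\ne\V(Q)$;
\item \emph{monotone} if every downward transfer strictly decreases $\V$.
\end{itemize}
\end{definition}

Every concave valuation is semistrictly quasiconcave. A semistrictly quasiconcave $\V$ satisfies, for every real $c$,
\begin{equation}\label{eq:Q}
\V(P)>c\ \text{ and }\ \V(Q)\ge c\quad\Longrightarrow\quad \V((1-t)P+tQ)>c\quad(0\le t<1).
\end{equation}

\section{Equilibria and Best Responses}\label{sec:equilibria}

A mixed strategy of player $i$ is a \emph{best response} if it minimizes $\V(L_i(\mathbf p))$ over her mixed strategies, the others being fixed. A \emph{$\V$-equilibrium} is a mixed profile consisting of best responses. The \emph{value} of a strategy is $\V$ of the lottery it gives to its player.

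\begin{proposition}[\cite{D52,F52}]\label{prop:exist}
If $\V$ is quasiconvex on $\Delta(C)$, every game with costs in $C$ has a $\V$-equilibrium.
\end{proposition}

Indeed, the best-response correspondence then has a closed graph and nonempty convex values, so Kakutani's theorem applies. Part (1) of the next lemma is a form of the \emph{Optimal-Value} property of~\cite{MM16}.

\begin{lemma}\label{lem:support}
Let the pure strategy $s$ be in the support of a best response $p_i$.
\begin{enumerate}
\item[(1)] If $\V$ is semistrictly quasiconcave, then $s$ is a best response.
\item[(2)] If $\V$ is monotone, then no pure strategy gives a lottery obtained from that of $s$ by one or more downward transfers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c$ be the optimal value. The strategy $p_i$ mixes $s$, with positive weight, and a strategy of value at least $c$. If $s$ had value above $c$, so would $p_i$, by~\eqref{eq:Q}. (2) Moving the probability of $s$ to such a strategy would decrease $\V$.
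\end{proof}

For costs $a<b$ set $F_{ab}(y):=\V((1-y)\delta_a+y\delta_b)$. Call the edge $ab$ \emph{regular} if $F_{ab}$ is strictly increasing on $[0,1]$. All edges of a monotone valuation are regular. For a semistrictly quasiconcave valuation, \eqref{eq:Q} with $P=\delta_b$ gives
\begin{equation}\label{eq:edge}
F_{ab}(y)<b\ \text{ and }\ y<y'\le1\quad\Longrightarrow\quad F_{ab}(y)<F_{ab}(y').
\end{equation}
In that case an irregular edge has a point $r\in(0,1)$ with $F_{ab}(r)\ge b$.

\section{Two Strategies}\label{sec:strategies}

We show:

\begin{theorem}\label{thm:strategies}
Let $\V$ be a valuation that is not quasiconvex on $\Delta(C)$. There is a constant $K$ such that \EQ\ is $\NP$-hard for graphical games of degree $K$ with two strategies per player and costs in $C$. Some of these games have no $\V$-equilibrium.
\end{theorem}

\subsection{Coins}

The proof needs random costs, which we generate inside the game.

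\begin{lemma}\label{lem:coins}
Let $|C|\ge2$ and $\varepsilon>0$. There is a game with two strategies per player and costs in $C$ that has a $\V$-equilibrium and the following property. For each $X\in\Delta(C)$, some function from profiles to $C$ has distribution within $\varepsilon$ of $X$ in every $\V$-equilibrium.
\end{lemma}

\begin{proof}
Fix $a<b$ in $C$. The game consists of disjoint pairs playing matching pennies, where the winner pays $a$ and the loser pays $b$. Uniform play is a $\V$-equilibrium, since no deviation changes the deviator's lottery.

Choose $\beta\in(0,\frac14)$ so that every lottery in $\Delta(C)$ within $2\beta$ of $\delta_a$ has a smaller value than every one within $2\beta$ of $\delta_b$. If both players of a pair put probability above $1-\beta$ on one strategy each, the likely loser would gain by switching. So in a $\V$-equilibrium the parity of the pair's strategies takes each value with probability at least $\beta$. The parity of $\ell$ pairs then has bias at most $(1-2\beta)^\ell$. With enough pairs we obtain any fixed number of independent bits with arbitrarily small bias. These suffice to sample every $X$ to within $\varepsilon$.
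\end{proof}

\subsection{$\NP$-Hardness Result}

\begin{proof}[Proof of Theorem~\ref{thm:strategies}]
Choose $P,Q\in\Delta(C)$ and $t_0\in(0,1)$ such that $L(t):=(1-t)P+tQ$ and $f:=\V\circ L$ satisfy $f(t_0)>\max\{f(0),f(1)\}$. The values of $f$ at its local minima form a countable set, since each is the minimum of $f$ on a rational interval. Choose $c$ outside this set with $\max\{f(0),f(1)\}<c<f(t_0)$. Let $(t_1,t_2)$ be the component of $\{f>c\}$ containing $t_0$. Then $f(t_1)=f(t_2)=c$, and $f$ takes values below $c$ arbitrarily close to the left of $t_1$ and to the right of $t_2$.

For $X_0,X_1\in\Delta(C)$, let $B(X_0,X_1)$ be the set of $x\in[0,1]$ minimizing $\V((1-x)X_0+xX_1)$. This set is upper semicontinuous in the pair $(X_0,X_1)$. We measure distances between pairs coordinatewise, and choose constants in the following order.
\begin{enumerate}
\item[(i)] We have $B(L(t_1),L(t_0))=\{0\}$. Choose $\kappa\in(0,\frac12)$ so that $B\subseteq[0,\frac13)$ within distance $2\kappa$ of this pair.
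\item[(ii)] We have $B(L(t_1),L(t_2))=\{0,1\}$. Choose $\eta\in(0,t_2-t_1)$ so that $B\subseteq[0,\kappa)\cup(1-\kappa,1]$ within distance $2\eta$ of this pair.
\item[(iii)] Choose $s_1\in(t_1-\eta,t_1)$ and $s_2\in(t_2,t_2+\eta)$ in $[0,1]$ with $f(s_1),f(s_2)<c$. Set
\[
\Pi_0:=(L(s_1),L(t_2)),\qquad \Pi_1:=(L(t_1),L(s_2)).
\]
Since $f\ge c$ on $[t_1,t_2]$, we have $B(\Pi_0)\subseteq[0,\frac12)$ and $B(\Pi_1)\subseteq(\frac12,1]$. Choose a positive $\varepsilon\le\min\{\kappa,\eta/2\}$ so that both inclusions persist within distance $3\varepsilon$.
\end{enumerate}
Fix an odd integer $k\ge27/\varepsilon$. By Chebyshev's inequality, the average of $k$ independent bits deviates from its mean by $\frac16$ or more with probability at most $9/k\le\varepsilon/3$.

Given an instance $\phi$ of \textsf{3SAT}, we build a game with strategies $0$ and $1$. It contains the players of Lemma~\ref{lem:coins}, called \emph{coins}, with their costs unchanged. A player \emph{draws from $X$} if her cost is the function of the coins that the lemma associates with $X$. The other players are as follows.
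\begin{itemize}
\item Each variable has $k$ \emph{voters}, whose costs are constant. A literal is \emph{confirmed} at a profile if at least $\frac23$ of the voters of its variable choose the value that makes it true.
\item Each clause has a \emph{judge} and $k$ \emph{opponents}. An opponent draws from $L(t_1)$ if her strategy differs from the judge's, and from $L(t_0)$ otherwise.
\item If some literal of the clause is confirmed, the judge pays $\min C$. Otherwise let $\tau$ be the majority strategy of her opponents. She draws from the first lottery of $\Pi_\tau$ if she chooses $0$, and from the second if she chooses $1$.
\end{itemize}
The degree is a constant, and the construction takes polynomial time.

Suppose $\phi$ is satisfiable. Let the voters follow a satisfying assignment, let the coins play a $\V$-equilibrium, let the judges choose $0$, and let the opponents best-respond. Every judge pays $\min C$ whatever she does, so this is a $\V$-equilibrium.

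Suppose $\phi$ is unsatisfiable and a $\V$-equilibrium exists. Set a variable to true if its voters choose $1$ with average probability at least $\frac12$. Some clause is violated. The probability that one of its literals is confirmed is at most $\varepsilon$. So the pair of lotteries available to its judge is within $\eta+2\varepsilon\le2\eta$ of $(L(t_1),L(t_2))$. By (ii), she chooses some strategy $\sigma$ with probability above $1-\kappa$.

For each of her opponents, the strategies $1-\sigma$ and $\sigma$ give lotteries within $\kappa+\varepsilon\le2\kappa$ of $L(t_1)$ and $L(t_0)$, respectively. By (i), each opponent chooses $1-\sigma$ with probability above $\frac23$. Hence $\tau=1-\sigma$ with probability at least $1-\varepsilon$, and the judge's pair of lotteries is within $3\varepsilon$ of $\Pi_{1-\sigma}$. By (iii), she chooses $1-\sigma$ with probability above $\frac12$. This is a contradiction.
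\end{proof}

\section{Two and Three Players}\label{sec:players}

Our main result is:

\begin{theorem}\label{thm:players}
Let the valuation $\V$ be semistrictly quasiconcave or monotone. If $\V$ is quasiconvex, every game has a $\V$-equilibrium. Otherwise there is a finite set of costs such that, for games with costs in this set, \EQ\ is
\begin{enumerate}
\item[(1)] $\NP$-hard for two players, and
\item[(2)] $\ER$-hard for three players.
\end{enumerate}
\end{theorem}

The first assertion is Proposition~\ref{prop:exist}. In Sections~\ref{sec:gadget} and~\ref{sec:reduction} we assume that $\V$ is not quasiconvex. We speak of the \emph{monotone case} if $\V$ is monotone, and of the \emph{quasiconcave case} otherwise.

\subsection{A Two-Player Game with No Equilibrium}\label{sec:gadget}

\begin{proposition}\label{prop:gadget}
There is a two-player game $\G_0$ with no $\V$-equilibrium. In the quasiconcave case, each player has, against every mixed strategy, a pure strategy whose value is at most the largest cost in $\G_0$.
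\end{proposition}

An irregular edge gives a $2\times2$ game like Crawford's.

\begin{lemma}\label{lem:irregular}
Proposition~\ref{prop:gadget} holds if some edge is irregular.
\end{lemma}

\begin{proof}
We are in the quasiconcave case. There are costs $a<b$ and a lottery $R=(1-r)\delta_a+r\delta_b$ with $r<1$ and $\V(R)\ge b$. Take a cost $d>b$. Each player has a \emph{safe} strategy, which always costs $b$, and a \emph{risky} one. The risky strategy of player 1 costs $a$ if player 2 is risky, and $d$ otherwise. That of player 2 costs $a$ if player 1 is safe, and $d$ otherwise. Player 1 wants to match and player 2 to mismatch, so there is no pure equilibrium.

Suppose a best response uses both strategies, which give $\delta_b$ and $X=(1-y)\delta_a+y\delta_d$. By Lemma~\ref{lem:support}, the optimal value is $b=\V(X)$, so $0<y<1$. For small $t>0$, the lottery $(1-t)\delta_b+tX$ is a proper mixture of $\delta_d$ and a lottery between $R$ and $\delta_b$. The latter has value at least $b$, so the mixture has value above $b$ by~\eqref{eq:Q}. Applying~\eqref{eq:Q} again, with $Q=X$, gives the same for all $t\in(0,1)$. This contradicts optimality.
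\end{proof}

For the rest of this subsection all edges are regular. We first put the violation of quasiconvexity into a normal form.

\begin{lemma}\label{lem:witness}
There are a finite set $C$, split into \emph{low} costs and larger \emph{high} costs, a real $c$, and lotteries $P_1,\dots,P_K\in\Delta(C)$ such that:
\begin{enumerate}
\item[(1)] $\V(P_k)=c$ for all $k$, $\V\ge c$ on the convex hull of the $P_k$, and $\V(Z)>c$ at their average $Z$.
\item[(2)] The support of $P_k$ contains a low cost $a_k$ and a high cost $b_k$. In the monotone case, $(a_k,b_k)$ does not depend on $k$. In the quasiconcave case, $\supp P_k=\{a_k,b_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a proper mixture of $P$ and $Q$ with $\V(M)>\max\{\V(P),\V(Q)\}$.

\underline{The monotone case:} By continuity we may assume that $P$ and $Q$ have the same support $C$. Choose $c$ strictly between $\max\{\V(P),\V(Q)\}$ and $\V(M)$. On the segment from $P$ to $Q$, let $P_1,P_2$ be the endpoints of the component of $\{\V>c\}$ containing $M$. Let $a_k:=\min C$ be the only low cost, and let $b_k:=\max C$.

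\underline{The quasiconcave case:} There is an irrational $c\in I$ such that $\V(M)>c$ and $M$ is a convex combination of lotteries of value below $c$. If $\V(M)>\max\supp M$, take $c$ slightly above $\max\supp M$ and use point masses. Otherwise take $c$ slightly below $\V(M)$ and use $P$ and $Q$. Let $C$ consist of $\supp M$ and a cost above $c$. Call a cost low or high according as it is below or above $c$. Both kinds occur, because $\V$ is at least $\min C$ on $\Delta(C)$.

Each edge from a low to a high cost contains exactly one lottery of value $c$. Let these be the $P_k$. It remains to show $\V(Z)>c$, so suppose $\V(Z)=c$. The set $U:=\{X\in\Delta(C):\V(X)>c\}$ is convex and does not contain $Z$. Hence there is a nonzero $u\in\mathbb{R}^C$ with $u\cdot Z=0$ and $u\cdot X\ge0$ on $U$. By~\eqref{eq:Q}, every $X\in\Delta(C)$ with $\V(X)\ge c$ is a limit of points of $U$, so it too has $u\cdot X\ge0$. Therefore $u\cdot P_k=0$ for all $k$, and $u(b)\ge0$ for all high $b$.

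It follows that $u(a)$ is a negative multiple of $u(b)$ for every low $a$ and high $b$. Since $u\ne0$, it is positive on high costs and negative on low ones. The polytope $\{X\in\Delta(C):u\cdot X\ge0\}$ thus has as vertices the $P_k$ and the point masses at high costs, so $\V\ge c$ on it. Hence, within $\Delta(C)$, the set $\{\V<c\}$ equals the convex set $\{u\cdot X<0\}$. This contradicts the choice of $c$.
\end{proof}

Next we allow random costs. Let $(X_{kj})$ be a $K\times K$ array of lotteries, and let $p$ and $q$ be distributions on its rows and columns. Call $(p,q)$ a \emph{solution} if, for $X=\sum_{k,j}p_kq_jX_{kj}$, the distribution $p$ minimizes $\V(X)$ given $q$, and $q$ minimizes the probability of a low cost under $X$ given $p$.

\begin{lemma}\label{lem:array}
There is an array with rational probabilities and $\supp X_{kj}=\supp P_k$ that has no solution.
\end{lemma}

\begin{proof}
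For a small $\varepsilon>0$, set
\[
X_{kj}:=P_k+\varepsilon\left(\mathbf 1[k=j]-\tfrac1K\right)(\delta_{a_k}-\delta_{b_k}).
\]
Suppose $(p,q)$ is a solution. The condition on $q$ says that $q_j>0$ only if $p_j=\min_kp_k$. Against $q$, row $k$ gives the lottery $P_k+\varepsilon(q_k-\frac1K)(\delta_{a_k}-\delta_{b_k})$. In both cases its value is at most $c$ if and only if $q_k\ge1/K$. Some row satisfies this, so $\V(X)\le c$.

\underline{The monotone case:} Since $\sum_kp_kq_k=\min_kp_k$,
\[
X=\sum_kp_kP_k+\varepsilon\left(\min_kp_k-\tfrac1K\right)(\delta_{a_1}-\delta_{b_1}).
\]
If $p$ is uniform, then $X=Z$. Otherwise $\sum_kp_kP_k$, whose value is at least $c$, arises from $X$ by a downward transfer. Either way $\V(X)>c$, a contradiction.

\underline{The quasiconcave case:} By Lemma~\ref{lem:support}, $p_k>0$ implies $q_k\ge1/K$, and hence $p_k=\min_jp_j$. So $p$ is uniform on all rows, and then $q$ is uniform too. Again $X=Z$, a contradiction.

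By compactness and continuity, the arrays over $\Delta(C)$ that have a solution form a closed set. So a close rational approximation with the same supports has no solution either.
\end{proof}

Finally we remove the random costs.

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
By Lemma~\ref{lem:irregular} we may assume that all edges are regular. Take the array of Lemma~\ref{lem:array}, and let $D$ be a common denominator of its probabilities. The strategies of player 2 are the pairs $(j,v)\in[K]\times[D]$. Those of player 1 are the pairs $(k,g)$, where $k\in[K]$ and $g:[K]\times[D]\to C$ is any function such that, for every $j$, the cost $g(j,v)$ has distribution $X_{kj}$ for uniform $v$. Player 1 pays $g(j,v)$. Player 2 pays $\max C$ if $g(j,v)$ is low, and $\min C$ otherwise.

By regularity, a best response of player 2 minimizes the probability that player 1 pays a low cost. In the quasiconcave case, every pure strategy gives a lottery on a regular edge, so its value is at most $\max C$.

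Suppose $(p,q)$ is a $\V$-equilibrium. We claim that $q(j,v)$ does not depend on $v$. If this fails for some $j$, let $T$ be the set of $v$ maximizing $q(j,v)$, and let $T'\ne\emptyset$ be its complement. Take $(k,g)\in\supp p$, and let $W$ be the set of $v$ with $g(j,v)$ low. Then $\emptyset\ne W\ne[D]$.

Suppose there were $v\in T\setminus W$ and $v'\in T'\cap W$. Exchanging $g(j,v)$ and $g(j,v')$ gives another strategy of player 1, and performs a downward transfer on her lottery. This contradicts Lemma~\ref{lem:support}; in the quasiconcave case we use that the lottery lies on the regular edge $a_kb_k$. Hence $W\subseteq T$ or $T\subseteq W$, and in both cases
\[
\frac{|W\cap T|}{|T|}>\frac{|W\cap T'|}{|T'|}.
\]
Averaging over $p$, some strategy $(j,v)$ with $v\in T$ makes a low cost more likely than some strategy $(j,v')$ does. But $q(j,v)>0$, so $q$ is not a best response. This proves the claim.

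Let $\bar p$ and $\bar q$ be the marginal distributions of $k$ and $j$. By the claim, every $(k,g)$ gives player 1 the lottery $\sum_j\bar q_jX_{kj}$, so $\bar p$ satisfies the first condition for a solution. The probability of a low cost under $\sum_k\bar p_kX_{kj}$ is the average over $v$ of that probability for the strategies $(j,v)$. If $\bar q_j>0$, all these strategies are in $\supp q$ and hence optimal. So $\bar q$ satisfies the second condition. This contradicts Lemma~\ref{lem:array}.
\end{proof}

\subsection{General Hardness Result}\label{sec:reduction}

We now prove Theorem~\ref{thm:players}. One construction serves for $n=2$ and $n=3$ players.

\paragraph{Constants.} Let $c_0$ be the largest cost in $\G_0$. In the monotone case, take costs $c_0<b<d$ and set $h:=2$. In the quasiconcave case, take costs $c_0<a<d$ and set $w:=F_{ad}(\frac12)$. By~\eqref{eq:Q}, $w>a$. Take a cost $b$ with $a<b<\min\{w,d\}$, and an even $h\ge2$ so large that $F_{bd}<\min\{w,d\}$ on $[0,1/h]$. In both cases set $\rho:=1/h$.

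If a strategy gives a lottery on $\{b,d\}$, call the probability of $d$ its \emph{loss}. By Lemma~\ref{lem:support} and~\eqref{eq:edge}:
\begin{itemize}
\item[$(*)$] If a player has a pure strategy with loss $y\le\rho$, no best response of hers uses a pure strategy with loss above $y$.
\end{itemize}

\paragraph{Strategies.} The instance will have $m$ variables. Set $r:=m+3$ and $N:=hr$. There are four kinds of strategies.
\begin{itemize}
\item \emph{Core strategies.} For player $i\in\{1,2\}$ these are the triples $(u_i,k_i,\sigma_i)$ of a \emph{color} in $\mathbb{Z}_h$, an \emph{index} in $[N]$ and a \emph{bit}. Player 3 has one core strategy. Player 1 is \emph{hit} if $u_2=u_1$, player 2 if $u_2=u_1+1$, and player 3 if $u_1=0$. For $n=2$ only, there is a \emph{clash} if $k_1=k_2$ and $\sigma_1\ne\sigma_2$. For a core strategy $s$, let $E_s$ be the set of core profiles of the other players at which $s$ is hit or clashes.
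\item \emph{Tests.} A test of a player is a set $E$ of core profiles of the other players. Her tests include all her sets $E_s$. They also include the $h$ \emph{color tests}, which fix the color of player 2 (for player 1) or of player 1 (for the others). More tests are added below.
\item \emph{Probes.} In the quasiconcave case only, players 1 and 2 have a probe for each $W\subseteq\mathbb{Z}_h$ with $|W|=h/2$.
\item \emph{Gadget strategies.} For players 1 and 2 these are their strategies in $\G_0$. Player 3 has one gadget strategy.
\end{itemize}

\paragraph{Costs.} The cost of a player is given by the table.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Her strategy & All other players choose core strategies & Otherwise\\
\hline\hline
core $s$ & $d$ if $E_s$ occurs, else $b$ & $d$\\
test $E$ & $d$ if $E$ occurs, else $b$ & $b$\\
probe $W$ & $a$ if the other color is in $W$, else $d$ & $d$\\
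gadget & $d$ & as in $\G_0$\\
\hline
\end{tabular}
\end{center}
In the last entry, any non-gadget strategy of player 1 or 2 is read as a fixed strategy of that player in $\G_0$, and player 3 pays $c_0$.

\begin{lemma}\label{lem:core}
In a $\V$-equilibrium, all players use only core strategies.
\end{lemma}

\begin{proof}
Suppose first that some player $i$ uses no core strategy. Then the right column of the table applies surely to every other player. Her non-gadget strategies give $\delta_b$ or $\delta_d$. Since $b>c_0$, Lemma~\ref{lem:support} and Proposition~\ref{prop:gadget} show that she uses only gadget strategies. The same argument then applies to player $i$. So players 1 and 2 play a $\V$-equilibrium of $\G_0$, which is impossible.

Hence each player uses some core strategy $s$. Let $\theta$ be the probability that the others do not all choose core strategies. The loss of $s$ is $y=\theta+\Pr[E_s]$. Her color tests are disjoint, so one of them has loss at most $\rho$. By $(*)$, $y\le\rho$. The test $E_s$ has loss $y-\theta$, so $\theta=0$, again by $(*)$. This holds for every player.
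\end{proof}

\begin{lemma}\label{lem:char}
A mixed profile is a $\V$-equilibrium if and only if it uses only core strategies, the colors of players 1 and 2 are uniformly distributed, clashes have probability $0$, and every test has probability at least $\rho$.
\end{lemma}

\begin{proof}
``$\Rightarrow$'': By Lemma~\ref{lem:core}, only core strategies are used. Let $\pi_1,\pi_2$ be the distributions of the colors. Player 1 has a color test with loss $\min\pi_2\le\rho$. A core strategy of hers with color $u$ has loss $\pi_2(u)$ plus the probability that it clashes without being hit. By $(*)$, she uses only colors with $\pi_2(u)=\min\pi_2$, and she clashes only when hit. Likewise, player 2 uses only colors with $\pi_1(u-1)=\min\pi_1$, and she clashes only when hit. The two are never hit together, so clashes have probability $0$.

If one of $\pi_1,\pi_2$ has full support, these conditions make the other uniform, and hence both. Otherwise $\min\pi_1=\min\pi_2=0$. Then neither player is ever hit, and both have the lottery $\delta_b$. For $h=2$ this is impossible, as one of them is hit at every core profile. In the quasiconcave case, the supports of $\pi_1$ and $\pi_2$ are disjoint, so one has at most $h/2$ colors. The other player then has a probe that gives $\delta_a$, which is a profitable deviation.

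So the colors are uniform, and every strategy in use has loss $\rho$. By $(*)$, no test has a smaller loss.

``$\Leftarrow$'': Every player has value $F_{bd}(\rho)$. Every pure strategy other than a probe gives a lottery on $\{b,d\}$ with loss at least $\rho$. In the monotone case there are no probes, so no mixed strategy does better. In the quasiconcave case, these strategies have value at least $F_{bd}(\rho)$ by~\eqref{eq:edge}, and probes have value $w>F_{bd}(\rho)$. By quasiconcavity, no mixed strategy does better.
\end{proof}

It remains to express an instance by tests.

\paragraph{Uniform indices.} For each pair $k\ne k'$ in $[N]$, fix a partition of $[N]$ into $h$ blocks of size $r$ that separates $k$ from $k'$. Take also the partition obtained by exchanging $k$ and $k'$. For each block $B$ of these partitions, give player 2 the test ``$k_1\in B$'' and player 1 the test ``$k_2\in B$''.

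If all these tests have probability at least $\rho$, then each has probability exactly $\rho$. Comparing the two partitions shows that $k$ and $k'$ are equally likely. So these tests hold if and only if both indices are uniform. In that case set
\[
x_k:=\Pr[\sigma_1=1\mid k_1=k],\qquad y_k:=\Pr[\sigma_2=1\mid k_2=k].
\]
Every pair $x,y\in[0,1]^N$ arises from a core profile with uniform colors and indices.

\begin{proof}[Proof of Theorem~\ref{thm:players}(1)]
We reduce from \textsf{3SAT}, with variables $1,\dots,m$ and three distinct variables per clause. Clashes have probability $0$ exactly when $x_k(1-y_k)=y_k(1-x_k)=0$ for all $k$, that is, when $x=y\in\{0,1\}^N$.

Identify literals with pairs $(k,\sigma)$. For each clause, fix a set $R$ of $r-1$ indices that avoids its variables. Give player 2 the test ``$k_1\in R$, or $(k_1,\sigma_1)$ is a literal of the clause''. If the assignment $x$ makes $t$ literals of the clause true, this test has probability $(r-1+t)/N$. This is at least $\rho=r/N$ if and only if $t\ge1$. By Lemma~\ref{lem:char}, the game has a $\V$-equilibrium if and only if the formula is satisfiable. The game has polynomial size, and its costs come from a fixed finite set.
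\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:players}(2)]
It is $\ER$-complete to decide whether a system of equations of the forms $\xi=1$, $\xi+\xi'=\xi''$ and $\xi\xi'=1$ has a solution with all variables in $[\frac12,2]$~\cite{AAM18}. Halve all variables. Define the constants $\frac12$ and $\frac14$ by $\frac12+\frac12=1$ and $\frac12\cdot\frac12=\frac14$, and impose the lower bounds $\frac14$ by slack variables. We obtain an equivalent system in variables $x_1,\dots,x_m\in[0,1]$ with equations $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=x_k$.

Add the equations $x_i=y_i$, and rewrite each product as $x_iy_j$. The equations are then equivalent to inequalities:
\[
\begin{array}{lll}
x_i=1: & x_i\ge1;&\\
x_i=y_i: & x_i+(1-y_i)\ge1, & (1-x_i)+y_i\ge1;\\
x_i+x_j=x_k: & x_i+x_j+(1-x_k)\ge1, & (1-x_i)+(1-x_j)+x_k\ge2;\\
x_iy_j=x_k: & x_iy_j+(1-x_k)\ge1, & (1-x_iy_j)+x_k\ge1.
\end{array}
\]
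Each says that a sum $S$ of at most three terms, at most one of which contains a product, is at least $e\in\{1,2\}$.

Call the event ``$k_1=i$ and $k_2=j$'' the \emph{cell} $(i,j)$. It has probability $1/N^2$. By conditions on the two bits, it contains events of probability $t/N^2$ and $(1-t)/N^2$ for each $t\in\{x_i,y_j,x_iy_j\}$. For each inequality, represent its terms by events in distinct cells, placing a product first if there is one. Add $rN-e$ further whole cells, which is possible since $rN\le N^2-3$. Give the union to player 3 as a test. Its probability is $(S+rN-e)/N^2$, which is at least $\rho$ if and only if $S\ge e$.

There are no clashes for $n=3$. By Lemma~\ref{lem:char}, the game has a $\V$-equilibrium if and only if the system has a solution. Again the size is polynomial and the set of costs is fixed.
\end{proof}

\subsection{Concrete Hardness Results}

Recall that $\V$ has the \WEE\ property if, in every game, all strategies in the support of a best response give the same expected cost.

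\begin{corollary}\label{cor:wee}
Every $(\E+\Rk)$-valuation with the \WEE\ property is semistrictly quasiconcave and not quasiconvex. Hence \EQ\ is strongly $\NP$-hard for two players and $\ER$-hard for three.
\end{corollary}

\begin{proof}
Any two lotteries $P,Q$ are the two options of a player in some game: let the other player choose a pair of costs according to $P\times Q$. So if $\E(P)\ne\E(Q)$, no interior point of the segment minimizes $\V$ on it. That is,
\begin{equation}\label{eq:wee}
\V((1-t)P+tQ)>\min\{\V(P),\V(Q)\}\qquad(0<t<1).
\end{equation}
By continuity, the weak inequality holds for all $P$ and $Q$.

Suppose $\V(P)>\V(Q)=\V(M)=c$ for a proper mixture $M$ of $P$ and $Q$. Moving $P$ slightly towards $M$, we may assume $\supp P=\supp M$. Let $J$ be a small nonzero multiple of $\delta_a-\delta_b$, for distinct $a,b\in\supp M$. Then $\V(P\pm J)>c$. Mixing with $Q$ gives $\V(M\pm\lambda J)\ge c$, where $\lambda>0$ is the weight of $P$ in $M$. These two lotteries have different expectations and midpoint $M$, so~\eqref{eq:wee} gives $\V(M)>c$. This contradiction shows that $\V$ is semistrictly quasiconcave.

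Finally, take costs $a<b<d$ and a lottery $X$ on $\{a,d\}$ with $\V(X)=b$. Then $\E(X)<b$. By~\eqref{eq:wee}, $\V>b$ strictly between $X$ and $\delta_b$.
\end{proof}

\begin{corollary}\label{cor:concrete}
\EQ\ is strongly $\NP$-hard for two players and $\ER$-hard for three players when $\V$ is:
\begin{enumerate}
\item[(1)] $\E+\gamma\Var$ or $\E+\gamma\SD$, with $\gamma>0$;
\item[(2)] $\CVaR_\alpha(P)=\min_t\{t+\frac1{1-\alpha}\sum_xP(x)\max\{x-t,0\}\}$, with $0<\alpha<1$;
\item[(3)] the Sharpe ratio $\E/(1+\SD)$, on negative costs (that is, positive payoffs);
\item[(4)] a finite sum $\E+\sum_k\alpha_km_k$, where $k\ge2$ is even, $m_k$ is the $k$-th central moment, and the $\alpha_k\ge0$ are not all zero.
\end{enumerate}
In cases (1)--(3), with rational parameters, the problem is $\ER$-complete for every fixed number $n\ge3$ of players.
\end{corollary}

\begin{proof}
(1) These valuations have the \WEE\ property~\cite[Corollary 3.3]{MM16}, so Corollary~\ref{cor:wee} applies.

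(2) $\CVaR_\alpha$ is concave, being a minimum of affine functions. Its edges are irregular, since $F_{ab}(y)=b$ for $y\ge1-\alpha$. The $2\times2$ game in the proof of Lemma~\ref{lem:irregular} therefore has no equilibrium, and $\CVaR_\alpha$ is not quasiconvex by Proposition~\ref{prop:exist}.

(3) On negative costs this is an $(\E+\Rk)$-valuation. Consider a best response, of value $c<0$. The function $\E+|c|(1+\SD)$ vanishes there and is nonnegative at all of the player's mixed strategies. So this strategy is also a best response for $\E+|c|\SD$. Hence the Sharpe ratio has the \WEE\ property.

(4) Restrict the costs to an open interval of length $\ell$ with $2\sum_kk\alpha_k\ell^{k-1}<1$. At a lottery with mean $\mu$, the derivative of $\V$ in the direction $\delta_a-\delta_b$ is $\varphi(a)-\varphi(b)$, where
\[
\varphi(x)=x+\sum_k\alpha_k\left((x-\mu)^k-k\,m_{k-1}\,x\right).
\]
Since $\varphi'\ge1-2\sum_kk\alpha_k\ell^{k-1}>0$, the restricted valuation is monotone.

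Let $X$ be uniform on two costs so close that $b:=\V(X)$ lies in the interval, and set $\mu:=\E(X)<b$. The formula for $\V$ is defined and continuous for real costs too. The derivative of $\V((1-t)\delta_b+tX)$ at $t=0$ equals
\[
\sum_k\alpha_k\sum_xX(x)\left((x-b)^k-(x-\mu)^k\right),
\]
which is positive because $X$ is symmetric about $\mu$. So quasiconvexity fails, and it still fails when $b$ is replaced by a nearby rational. Theorem~\ref{thm:players} applies.

For the last assertion, players with a single strategy can be added freely. In cases (1)--(3) $\V$ is quasiconcave, so a profile is a $\V$-equilibrium if and only if no \emph{pure} deviation is profitable. All values involved are defined by existential formulas of polynomial size. So the problem is in $\ER$.
\end{proof}

\subsection{Limits of the Dichotomy}

Theorem~\ref{thm:strategies} assumes only continuity. For two players this is not enough, even among risk-averse valuations.

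\begin{theorem}\label{thm:counter}
There is an $(\E+\Rk)$-valuation $\V$ on $I=\mathbb{R}$ that is not quasiconvex and under which every two-player game has a $\V$-equilibrium.
\end{theorem}

\begin{proof}
We add a bump to a flat part of a quasiconvex valuation, and show that two players can always avoid the bump. For a lottery $P$ set
\[
\Phi:=\sum_xP(x)(e^x-1),\qquad \pi:=\sum_{x\ge0}P(x),\qquad \Psi:=\Phi+8\pi .
\]
These are affine in $P$, and $-1<\Phi\le\Psi$. Define
\[
\V_0:=\ln\bigl(1+\operatorname{median}(\Phi,0,\Psi)\bigr),\qquad
\beta:=\min\left\{\pi-\tfrac12,\ -\Phi,\ \tfrac1{24}-\max_xP(x)\right\},
\]
and $\V:=\V_0+\max\{\beta,0\}$. Then $\V$ is continuous on each $\Delta(C)$, and $\V(\delta_c)=c$. Also $\V\ge\ln(1+\Phi)$, so $\V$ is an $(\E+\Rk)$-valuation by Jensen's inequality.

Take fifteen lotteries $\frac35\delta_{x_j}+\frac25\delta_{y_j}$ with distinct $x_j\in(0,\frac1{10})$ and distinct $y_j<-1$. Each has $\Phi<0<\Psi$ and $\beta<0$, so it has value $0$. Their average has $\V_0=0$ and $\beta>0$. Hence $\V$ is not quasiconvex.

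Fix a two-player game. Since $\V\ge\V_0$, it suffices to find a $\V_0$-equilibrium in which both lotteries have $\beta\le0$. At a mixed profile, write $\Phi_i,\Psi_i,\beta_i$ for the quantities of player $i$'s lottery. Let $\alpha_i$ be the least $\Psi$ she can achieve by changing her strategy, and let $A_i$ be the set of mixed strategies achieving it. Let $B_i$ be her set of $\V_0$-best responses. If $\alpha_i<0$, then $B_i=A_i$. If $\alpha_i\ge0$, then $B_i$ is the set of minimizers of $\max\{\Phi,0\}$. Thus $B_i$ is convex. Moreover, a strategy in $B_i$ stays in $B_i$ under any change that preserves $\Phi_i$ and does not enlarge its support.

Fix a pure strategy $e_i$ for each player. Let $\Gamma_i$ be the convex hull of the union of those of the following sets whose condition holds:
\[
B_i\ \text{ if }\beta_i\le0;\qquad
A_i\ \text{ if }\beta_i\ge0\text{ and }\alpha_i\le1;\qquad
\{e_i\}\ \text{ if }\beta_i\ge0\text{ and }\alpha_i\ge1 .
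\]
The correspondence $\Gamma_1\times\Gamma_2$ has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $(p_1,p_2)$.

This fixed point is a $\V_0$-equilibrium. If $\beta_i<0$, then $p_i\in\Gamma_i=B_i$. If $\beta_i\ge0$, then $\Phi_i\le0$ and $\Psi_i>3$. Here $\alpha_i<0$ would give $\Gamma_i=A_i$ and so $\Psi_i<0$. Hence $\alpha_i\ge0$, and $\Phi_i\le0$ shows that $p_i\in B_i$.

If $\beta_1,\beta_2\le0$ we are done, so assume without loss of generality that $\beta_1>0$. As $\Psi_1>3$, we must have $\alpha_1\ge1$. Either $p_1=e_1$, or $p_1$ is a mixture of $e_1$ and a strategy with $\Psi=1$, and hence with $\pi<\frac14$. The lottery of $p_1$ has $\pi>\frac12$. So in both cases $p_1(e_1)>\frac14$.

Against $p_1$, the pair $(\Phi_1,\Phi_2)$ is affine in the strategy of player 2. By Carath\'eodory's theorem, some $q$ supported on at most three strategies of $\supp p_2$ gives the same pair as $p_2$. Set $p_2':=\frac12(p_2+q)$. Then $p_2'$ is a $\V_0$-best response to $p_1$. Against $p_2'$, every strategy of player 1 has $\Psi>\frac12\cdot1+\frac12\cdot(-1)=0$, and $p_1$ still has $\Phi\le0$. So $(p_1,p_2')$ is a $\V_0$-equilibrium. Some pure profile has probability above $\frac14\cdot\frac16=\frac1{24}$ in it, so both lotteries have $\beta<0$.
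\end{proof}

A simpler example, which is not risk-averse, shows that no fixed number of players suffices for all valuations. It also shows that monotonicity in Theorem~\ref{thm:players} cannot be replaced by its weak form.

\begin{proposition}
For every $n\ge2$ there is a valuation that is not quasiconvex, never increases under downward transfers, and admits an equilibrium in every $n$-player game.
\end{proposition}

\begin{proof}
Let $\theta:=n^{-n}$, and let $\V(P)$ be the average of the quantile function of $P$ over $[\theta/2,\theta]$. The lotteries $\theta\delta_1+(1-\theta)\delta_2$ and $\frac{3\theta}4\delta_0+(1-\frac{3\theta}4)\delta_2$ have value $1$, and their midpoint has value $\frac54$.

Given a game, let $\mathbf s^i$ be a profile minimizing the cost of player $i$. Let each player independently choose $i\in[n]$ uniformly and play her component of $\mathbf s^i$. Each $\mathbf s^i$ occurs with probability at least $\theta$. So each player's value equals her smallest cost in the game, and she cannot improve.
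\end{proof}

\section{Epilogue}\label{sec:epilogue}

Quasiconvexity separates the trivial cases of \EQ\ from the hard ones. This holds for all valuations when the number of players is unrestricted, and already for two players when the valuation is semistrictly quasiconcave or monotone. We leave three questions open.
\begin{itemize}
\item By Theorem~\ref{thm:counter}, quasiconvexity is not the right criterion for two players in general. Is the two-player problem nevertheless either trivial or $\NP$-hard for every valuation?
\item The proof of Theorem~\ref{thm:players} uses costs beyond those that witness the failure of quasiconvexity. Can it be carried out within a prescribed set of costs? For two costs, this includes a case left open in~\cite{GMM20}.
\item For $\E+\gamma\Var$ with rational $\gamma$, the two-player problem is $\NP$-hard and lies in $\ER$. What is its exact complexity?
\end{itemize}

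\end{document}
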